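\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wfc}{weakly $4$-connected}
\newenvironment{pf}{\noindent\emph{Proof:} }{\qed\medskip}

\title{A Short Proof of the Hegde--Thomas Theorem\\
on Non-Embeddable Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be \wfc\ graphs, where $G$ is a minor of $H$ and has a
polyhedral embedding in a surface. Hegde and Thomas proved that either
the embedding extends to $H$, or $H$ has a minor obtained from $G$ by
one of ten local operations. Their proof builds on an analogous theorem
of Norin and Thomas for subdivisions. We give a short proof that uses
only Tutte's theorem on stable bridges and the two paths theorem.
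\end{abstract}

\section{Introduction}

We first fix our terminology. All graphs are finite and simple. We write
$G-e$, $G+e$ and $G/e$ for the deletion, addition and contraction of an
edge, and we do not distinguish a minor from its isomorphic copies. A
\emph{separation} of $G$ is a pair $(A,B)$ of sets with union $V(G)$ such
that no edge joins $A-B$ to $B-A$; its \emph{order} is $|A\cap B|$. A
$3$-connected graph $G$ on five or more vertices is \emph{\wfc} if no
separation $(A,B)$ of order at most three has five or more edges in each
of the induced subgraphs $G[A]$ and $G[B]$.

Suppose that a minor $G$ of $H$ is embedded in a surface, and that the
embedding cannot be extended to $H$. One would like a witness to this
failure that is only slightly larger than $G$. Norin and
Thomas~\cite{NT} found such witnesses when $H$ contains a subdivision of
$G$, and Hegde and Thomas~\cite{HT} used their result to settle the case
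of minors. Naismith~\cite{Nai} studied the corresponding question for
signed graphs, and the theorem of~\cite{HT} was recently applied to
$K_7$ minors in~\cite{Erg}. The proof in~\cite{HT} takes nineteen lemmas
in addition to the Norin--Thomas theorem, which itself needs a
substantial rerouting argument. We replace both proofs by a single
argument with eight lemmas. The definitions in this section and the next
are those of~\cite{HT}.

Let $G$ be a subdivision of a $3$-connected graph. A \emph{segment} of
$G$ is a maximal path all of whose internal vertices have degree two. A
\emph{disk system} in $G$ is a set $\D$ of cycles, its \emph{disks}, with
the following properties.
\begin{itemize}
\item[(D1)] Every edge lies in exactly two disks.
\item[(D2)] The edges at each vertex of degree at least three have a
cyclic order in which any two consecutive edges lie together in exactly
one disk.
\item[(D3)] Two distinct disks meet in at most one vertex or in a segment.
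\end{itemize}
The face boundaries of a polyhedral embedding are the motivating example.
By (D1) and (D2), every disk through a vertex uses two consecutive edges
there. Two vertices or edges are \emph{confluent} if some disk contains
both.

To \emph{split} a vertex $v$, we partition the edges at $v$ into two sets
of size at least two, and replace $v$ by adjacent vertices $v_1,v_2$,
each of which receives one set. Splitting preserves $3$-connectivity. The
split is \emph{conforming} if the two sets are intervals of the cyclic
order at $v$. Exactly two disks then use an edge from each set, and the
split is \emph{along} each of them. These two disks meet only in $v$, so
inserting the edge $v_1v_2$ into both gives a disk system of the new
graph, said to be \emph{induced} by $\D$. A disk system is induced in a
subdivision in the evident way. An \emph{expansion} of $G$ is the result
of zero or more splits, and it is \emph{conforming} if all of them are.

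Now let $G$ be $3$-connected, with disk system $\D$. A graph produced
from $G$ by operation $i$ below is an \emph{$i$-enlargement} of $G$.
\begin{enumerate}
\item Join two non-confluent vertices.
\item Add $ac$ and $bd$, where the distinct vertices $a,b,c,d$ lie on a
disk in this order.
\item Split a vertex in a non-conforming way.
\item Take non-adjacent confluent vertices $u,v$. Split $v$ conformingly
so that $v_2$ is not confluent with $u$, and add $uv_2$.
\item Take an edge $uv$, lying in disks $C_1,C_2$. Split $u$ along $C_1$
and $v$ along $C_2$, both conformingly, so that $u_1$ is adjacent to
$v_1$, and add $u_2v_2$.
\item Take vertices $u,v,w$ of a disk $C$, with $u$ adjacent to neither
$v$ nor $w$. Split $u$ conformingly along $C$ so that $u_1,u_2,v,w$ lie
on $C$ in this order, and add $u_1v$ and $u_2w$.
\item Take non-adjacent vertices $u,v$ of a disk $C$. Split both
conformingly along $C$ so that $u_1,u_2,v_1,v_2$ lie on $C$ in this
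order, and add $u_1v_1$ and $u_2v_2$.
\end{enumerate}
These seven operations suffice when $\D$ consists of the face boundaries
of a plane graph other than the \emph{prism}, the complement of a cycle
of length six.

\section{Main Theorem}

The general statement needs three further operations.
\begin{enumerate}
\setcounter{enumi}{7}
\item Add a vertex adjacent to three vertices that are pairwise confluent
and pairwise non-adjacent, lie on no common disk, and do not separate $G$.
\item Take an edge $xy$ and a vertex $u$ that is not confluent with it,
such that $u$ is confluent with both $x$ and $y$, is adjacent to neither,
and $\{u,x,y\}$ does not separate $G$. Subdivide $xy$ and join the
subdividing vertex to $u$.
\item If $G$ is the prism, take an edge from each of its triangles so
that no face of its planar embedding is incident with both. Subdivide the
two edges and join the subdividing vertices.
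\end{enumerate}

Let $S$ be a subgraph of $H$. An \emph{$S$-bridge} is either an edge
outside $S$ with both ends in $S$, or a component of $H-V(S)$ together
with its edges to $S$. Its vertices in $S$ are its \emph{attachments}. A
disk system in $S$ is \emph{locally planar} in $H$ if every $S$-bridge
can be assigned to a disk containing all its attachments, in such a way
that each disk $C$, together with the bridges assigned to it, can be
drawn in the plane with $C$ bounding the outer face. A disk system $\D$
in $G$ has a \emph{locally planar extension} into $H$ if some subgraph
$S$ of $H$ is a subdivision of a conforming expansion of $G$, and the
disk system induced in $S$ is locally planar in $H$.

\begin{theorem}[Hegde and Thomas {\cite[Theorem~2.1]{HT}}]\label{main}
Let $H$ be a \wfc\ graph, let $G$ be a \wfc\ minor of $H$, and let $\D$
be a disk system in $G$. Then either $\D$ has a locally planar extension
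into $H$, or some $i$-enlargement of $G$ with $1\le i\le10$ is a minor
of $H$.
\end{theorem}

\section{Outline of Proof}

We use two classical results, both only in Section~\ref{final}. The first
is due to Tutte; a half-page proof can be found
in~\cite[Lemma~2.1 and Theorem~2.2]{KNTW}.

\begin{theorem}\label{tutte}
Let $K$ and $H$ be $3$-connected graphs. If $H$ contains a subdivision of
$K$, then it contains a subdivision $S$ of $K$ such that no $S$-bridge
has all its attachments on one segment of $S$.
\end{theorem}

The second is the two paths theorem~\cite{RS,Sey,Shi,Tho}. For the form
below see~\cite[(3.2)]{NT}.

\begin{theorem}\label{twopaths}
Let $C$ be a cycle of a graph $J$, and suppose that every set
$W\subseteq V(J)-V(C)$ with $|W|\ge2$ has at least four neighbors outside
$W$. Then either $J$ has a planar drawing in which $C$ bounds a face, or
there are vertices $a,b,c,d$, in this order on $C$, and disjoint paths
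from $a$ to $c$ and from $b$ to $d$ with no internal vertex on $C$.
\end{theorem}

We assume that no enlargement is a minor of $H$, and consider all
subdivisions of all expansions of $G$ at once, under the name of
\emph{frames}. A frame can have three kinds of \emph{defect}: a jump, a
triad or a cross. In Section~\ref{defects} we show that every defect
contains a \emph{twin graph}, which is essentially an expansion with one
vertex of degree three duplicated. In Section~\ref{twins} we rule out a
smallest twin graph, and with it all defects. Theorems~\ref{tutte}
and~\ref{twopaths} then give the extension.

The saving comes from the order of these steps. In~\cite{NT} the
subdivision is rerouted until its obstruction has a special form, and
in~\cite{HT} that obstruction is then moved to the vertices of an
expansion, repaired, and moved again to $G$. We exclude defects on every
frame before looking at any bridge. Since the frame is then free to
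change, one move, the \emph{slide} of Lemma~\ref{slide}, turns each badly
placed cross into a jump or a triad of another frame.

Several ingredients come from the earlier proofs. Jumps, triads and
crosses, and the use of Theorems~\ref{tutte} and~\ref{twopaths} to find
them, are from~\cite{NT}. Lemma~\ref{twinlemma} is a result of Johnson
and Thomas that appears as~\cite[Lemma~4.6]{HT}; we include a proof. The
slide generalizes the T-rerouting of~\cite{NT} and a step in the proof
of~\cite[Lemma~7.2]{HT}. The way enlargements are recognized in
Section~\ref{defects} follows~\cite[Section~7]{HT}, and the case division
in Lemma~\ref{notwin} follows~\cite[Lemma~6.2]{HT}.

\section{Preliminaries}

For the rest of the paper $G$, $H$ and $\D$ are as in Theorem~\ref{main},
and \emph{no enlargement of $G$ is a minor of $H$}. Weak $4$-connectivity
is used through the following facts.
\begin{itemize}
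\item[(C1)] If three vertices separate $G$, then they form the
neighborhood of a vertex.
\item[(C2)] If $W\subseteq V(H)$, $|W|\ge2$ and $|V(H)-W|\ge5$, then $W$
has at least four neighbors outside $W$.
\item[(C3)] In an expansion of $G$, the neighbors of a vertex $w$ of
degree three span at most one edge.
\end{itemize}
Any two vertices of a $3$-connected graph are incident with at least five
edges. So in a separation $(A,B)$ of $G$ or $H$ of order at most three,
one of $A-B$, $B-A$ has at most one vertex. This gives (C1) and (C2).
Suppose that (C3) fails. An edge created by a split lies in no triangle,
either then or after further splits, so the two triangles at $w$ are
present in $G$, and $w$ has degree three there. Let $A$ consist of $w$
and its neighbors in $G$, and let $B=V(G)-\{w\}$. Since $G$ has a fifth
vertex, $G[A]$ and $G[B]$ both have at least five edges, a contradiction.

A \emph{frame} is a graph $S$ of minimum degree at least two, together
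with a forest of \emph{new} edges whose contraction produces $G$ and
creates no loops or parallel edges. The other edges of $S$ are
\emph{old}, and we identify them with the edges of $G$. The tree of new
edges that contracts to $v\in V(G)$, possibly a single vertex, is denoted
by $T_v$. For each $C\in\D$ exactly one cycle of $S$ has $E(C)$ as its
set of old edges. We call this cycle a \emph{disk} of $S$ and denote it
by $C$ as well. It meets each $T_v$ in a path or not at all.

A new edge $e$ lies in no triangle, and $S/e$ is again a frame.
Conversely, a graph of minimum degree at least two is a frame if some
edge in no triangle can be contracted to give a frame. The frames with no
vertex of degree two are the expansions of $G$. A vertex of degree two is
incident with a new edge, and if its other edge is old, then the two
labels can be exchanged without changing the disks. Thus \emph{any one
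edge incident with a vertex of degree two may be taken to be new}.

\begin{lemma}\label{conform}
Let a frame $S$ be a minor of $H$. For every new edge $e$, the graph $S$
arises from $S/e$ by subdividing an edge or by a conforming split. Hence
$S$ is a subdivision of a conforming expansion of $G$, and its disks form
the induced disk system.
\end{lemma}

\begin{pf}
Let $e$ belong to $T_v$. The two components of $T_v-e$ partition the
edges of $G$ at $v$ into two sets, which are non-empty because $S$ has no
vertex of degree one. They are intervals, for otherwise contracting all
other new edges gives a $3$-enlargement. Hence exactly two disks contain
$e$. By induction on $|V(S)|$, the disks of $S/e$ form a disk system. The
ends of $e$ partition the edges at the contracted vertex of $S/e$ into
two non-empty sets, and exactly two disks use an edge from each. So these
sets are intervals too, and the lemma follows.
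\end{pf}

Two segments of a frame share at most one vertex. Therefore (D1)--(D3)
imply the following for every frame that is a minor of $H$.
\begin{itemize}
\item[(F1)] Two distinct vertices lie on two common disks if and only if
they lie on a common segment. In that case the segment is the
intersection of these two disks, and no third disk contains both
vertices. In particular, disks are induced cycles.
\item[(F2)] If three edges at a vertex are pairwise confluent, then the
vertex has degree three.
\end{itemize}

\begin{lemma}\label{slide}
Let $pwq$ be a subpath of a disk $C$ of a frame $S$, where $pw$ is new
and $w$ has degree at least three. Then $S'=S-wq+pq$ is a frame. In $S'$
the vertex $w$ does not lie on $C$, and each vertex other than $p$ lies
only on disks on which it lay in $S$.
\end{lemma}

\begin{pf}
The graph $S'$ has minimum degree at least two, $pw$ lies in no triangle
of $S'$, and $S'/pw=S/pw$. So $S'$ is a frame, and only $p$ and $w$ can
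enter or leave a disk. In either frame, $w$ lies on a disk if and only if
the disk uses an edge at $w$ other than $pw$. Passing to $S'$ only takes
an edge away from $w$, namely the one used by $C$.
\end{pf}

We say that $S'$ is obtained by \emph{sliding $wq$ to $pq$}. Two vertices
of degree three with the same neighborhood will be called \emph{twins}.

\begin{lemma}\label{twinlemma}
Let $M$ be a minor of $H$ with at least seven vertices, and let $p_1,p_2$
be twins in $M$ with neighborhood $Q$. Then $H$ has a minor obtained from
$M$ in one of the following ways:
\begin{itemize}
\item[\rm(a)] join $p_1$ or $p_2$ to a vertex outside $Q\cup\{p_1,p_2\}$;
\item[\rm(b)] for some $q\in Q$, partition the neighbors of $q$ other than
$p_1,p_2$ into non-empty sets $N_1,N_2$, and split $q$ into $q_1,q_2$ so
that $q_i$ is adjacent to $p_i$ and to the vertices of $N_i$.
\end{itemize}
\end{lemma}

\begin{pf}
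Choose disjoint connected sets $V_x\subseteq V(H)$ for $x\in V(M)$, with
an edge between $V_x$ and $V_y$ whenever $xy\in E(M)$. Do this with
$\sum_{q\in Q}|V_q|$ minimum and, subject to that, with
$W=V_{p_1}\cup V_{p_2}$ maximal.

Suppose that some $V_q$ with $q\in Q$ contains distinct vertices $z_1,z_2$
such that $z_i$ has a neighbor in $V_{p_i}$. Partition $V_q$ into
connected sets $A_1\ni z_1$ and $A_2\ni z_2$. Put each neighbor
$x\ne p_1,p_2$ of $q$ into one set $N_i$ such that $V_x$ has a neighbor in
$A_i$. If $N_i$ were empty, we could move $A_i$ from $V_q$ to $V_{p_i}$,
contrary to our choice. So (b) holds.

Otherwise $W$ has exactly one neighbor in each of these three sets $V_q$.
By (C2) it has a fourth neighbor, which lies in some $V_x$ by the
maximality of $W$. So (a) holds.
\end{pf}

\section{From Defects to Twin Graphs}\label{defects}

A \emph{defect} is a graph obtained from a frame $S$ in one of three ways.
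\begin{itemize}
\item A \emph{jump} is a graph $S+xy$, where $x$ and $y$ are not confluent.
\item A \emph{triad} is obtained by adding a vertex adjacent to three
vertices that lie on no common disk.
\item A \emph{cross} is a graph $S+ac+bd$, where the distinct vertices
$a,b,c,d$, its \emph{feet}, lie on a disk in this order, and no segment
contains both $a$ and $c$ or both $b$ and $d$.
\end{itemize}
Let $w$ be a vertex of degree three in an expansion $K$ of $G$. Delete the
edge between two neighbors of $w$, if there is one (see (C3)), and add a
twin of $w$. We call the result a \emph{twin graph}. In this section we
show that every defect that is a minor of $H$ has a twin graph as a
minor. For jumps we need slightly more.

\begin{lemma}\label{jump}
If a jump $S+xy$ is a minor of $H$, then by contracting edges of $S$ it
can be turned into a twin graph in which $x$ or $y$ has become one of the
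twins.
\end{lemma}

\begin{pf}
Let $x\in V(T_u)$ and $y\in V(T_v)$. For a vertex $t\ne y$ of $T_v$, to
\emph{reduce $T_v$ to $yt$} is to contract all its edges except the first
edge of the path from $y$ to $t$. The two resulting vertices keep the
names $y$ and $t$. A disk that contains $t$ but not $y$ still misses $y$
afterwards, because it meets $T_v$ in a path. We begin with three claims,
which apply to every jump that is a minor of $H$ and to every choice of
its new edges.

\smallskip\noindent
(1) \emph{$u\ne v$.} Suppose that $u=v$. The vertices $x,y$ are not
adjacent in $S$, so deleting the first and last edges of the path between
them divides $T_v$ into three trees $X\ni x$, $Y\ni y$ and $Z$. Each of
$X,Y$ is incident with an old edge. No disk uses an old edge at $X$ and
one at $Y$, since it would contain $x$ and $y$. Thus the old edges at
$X\cup Y$ do not form an interval. Contracting $(X\cup Y)+xy$, $Z$ and all
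other trees gives a $3$-enlargement.

\smallskip\noindent
(2) \emph{$u$ and $v$ are confluent in $G$.} Otherwise contracting all new
edges gives a $1$-enlargement.

\smallskip\noindent
(3) \emph{If $uv\in E(G)$, then each of $x,y$ lies on a disk through
$uv$.} Suppose that $y$ does not. Let $t$ be the end in $T_v$ of the old
edge $uv$, reduce $T_v$ to $yt$, and contract all other trees. The set $I$
of old edges at $y$ is non-empty, and none of them lies on a disk through
$uv$. So $I\cup\{uv\}$ is not an interval at $v$. Deleting the old edge
$uv$ and letting $xy$ take its place gives a $3$-enlargement.

\smallskip
\textbf{Case 1:} $u$ and $v$ are not adjacent in $G$. By (2) and (F1)
exactly one disk $C$ contains both, and by symmetry we may assume that
$y$ is not on $C$. Take a vertex $t$ of $C\cap T_v$, reduce $T_v$ to $yt$,
and contract all other trees. Now $x=u$, and $u$ is still not confluent
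with $y$. If $y$ has degree at least three in the frame, we have a
$4$-enlargement. So $y$ subdivides an edge $vs$ of $G$ that is not
confluent with $u$. We may also regard $y$ as a vertex of $T_s$, and so by
(2) and (3) the vertices $u$ and $s$ are confluent and non-adjacent. Since
our graph is not a $9$-enlargement, $\{u,v,s\}$ separates $G$. By (C1) our
graph is a twin graph, and $y$ is one of the twins.

\textbf{Case 2:} $uv\in E(G)$. By (3) we can name the disks through $uv$
so that $x$ lies on $C_1$ but not $C_2$, and $y$ lies on $C_2$ but not
$C_1$. Let $x'\in V(T_u)$ and $y'\in V(T_v)$ be the ends of the old edge
$uv$. Reduce $T_u$ to $xx'$ and $T_v$ to $yy'$, and contract all other
trees. We still have a jump, with $xx'$ in $C_1$ and $yy'$ in $C_2$. If
$x$ and $y$ both have degree at least three in the frame, it is a
$5$-enlargement. So we may assume that $x$ has just two neighbors in the
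frame, $x'$ and $s$.

Regard $x$ as a vertex of $T_s$. If $s$ is not adjacent to $v$ in $G$,
then Case~1 applies. Otherwise $C_1$ is the triangle $usv$ of $G$, and the
old edge $sv$ is incident with $y'$. By (3), $y$ lies on the second disk
$C_3$ through $sv$. The disks $C_1,C_2,C_3$ show that the edges $y'x'$,
$y's$, $y'y$ are pairwise confluent, so $y'$ has degree three by (F2).
Thus $x$ and $y'$ are twins in the jump. If $y$ has degree two in the
frame, contract it into its neighbor other than $y'$. The result is a twin
graph, the deleted edge being $x's$.
\end{pf}

\begin{lemma}\label{triad}
Every triad that is a minor of $H$ has a twin graph as a minor.
\end{lemma}

\begin{pf}
Let the triad consist of a frame $S$ and a vertex $z$ with neighbors
$x_1,x_2,x_3$. We use induction on $|V(S)|$. By Lemma~\ref{jump} we may
assume that the triad has no jump as a minor. In particular, the $x_i$ are
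pairwise confluent.

Suppose that $S=G$. If $x_1x_2$ were an edge, then replacing it by the
path $x_1zx_2$ would give a frame in which $z$ is not confluent with
$x_3$, and hence a jump. So the $x_i$ are pairwise non-adjacent. They
separate $G$, since the triad is not an $8$-enlargement, and so the triad
is a twin graph by (C1).

Now let $e$ be a new edge. By induction we may assume that the images of
$x_1,x_2,x_3$ in $S/e$ lie on a disk $D_1$. After renumbering, this means
that $e=x_1w$ and that in $S$ the disk $D_1$ contains $w,x_2,x_3$. Let
$D_2$ be a disk containing $x_1,x_3$, and $D_3$ a disk containing
$x_1,x_2$. Then $x_i$ is not on $D_i$, and the three disks are distinct.

We claim that $w$ lies on $D_2$. This is clear if $w=x_3$. Otherwise, in
$S/e$ the disks $D_1,D_2$ share both $x_3$ and the contracted vertex, and
so by (D3) they share an edge at the contracted vertex. In $S$ that edge
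is incident with $w$, because $x_1$ is not on $D_1$. This proves the
claim, and likewise $w$ lies on $D_3$.

Hence $w\ne x_i$ for all $i$, and for $\{i,j,k\}=\{1,2,3\}$ the
intersection $L_i=D_j\cap D_k$ is a segment containing $w$ and $x_i$.
These segments are distinct, since $D_i$ contains $L_j$ but not $L_i$. So
$w$ is an end of each of them, and it has degree three by (F2). Contract
every segment of $S$ to a single edge, keeping the three edges at $w$.
Then $z$ becomes a twin of $w$, and the resulting graph contains a twin
graph.
\end{pf}

\begin{lemma}\label{cross}
Every cross that is a minor of $H$ has a twin graph as a minor.
\end{lemma}

\begin{pf}
Let $S+ac+bd$ be a cross with feet on the disk $C$. By induction on
$|V(S)|$ we may assume that no contraction of an edge of $S$ leaves a
cross. In particular, every vertex of degree two in $S$ is a foot. By
Lemmas~\ref{jump} and~\ref{triad} it suffices to show that our graph is a
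triad or contains a jump.

Suppose that some foot, say $b$, has degree two in $S$. Its neighbors are
not $a$ and $c$, because $a$ and $c$ lie on no common segment. So $b$ has
a neighbor $w$ that is not a foot, say between $b$ and $a$ on $C$. Since
contracting $bw$ does not leave a cross, some segment $L$ contains $w$ and
$d$. By (F1), $L\subseteq C$, and $b$ is not on $L$. Thus $L$ runs from
$w$ through $a$ to $d$. Its internal vertices are feet, so $a$ has degree
two and its neighbors are $w$ and $d$. As $c$ is not on $L$, (F1) shows
that $C$ is the only disk containing $w,d,c$. Replace the path $wad$ by an
edge $wd$, take $bw$ to be new, and slide $wd$ to $bd$. This gives the
frame $(S-a)+bd$, in which no disk contains $w,d,c$. These are the
neighbors of $a$ in our graph, which is therefore a triad.

So we may assume that $S$ is an expansion. Every new edge joins two feet,
for otherwise contracting it leaves a cross. There is a new edge, because
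our graph is not a $2$-enlargement; say it is $ab$. If $b$ is adjacent to
$c$, slide $bc$ to $ac$. In the frame $S-bc+ac$ the vertices $b,d$ are not
confluent, because in $S$ only $C$ contains both. So we have found a jump.
The same holds if $a$ is adjacent to $d$. Otherwise the only possible new
edge besides $ab$ is $cd$, and our graph is a $6$-enlargement or a
$7$-enlargement, a contradiction.
\end{pf}

\section{Excluding Twin Graphs}\label{twins}

\begin{lemma}\label{notwin}
No twin graph, and hence no defect, is a minor of $H$.
\end{lemma}

\begin{pf}
Suppose otherwise, and let $M$ be a twin graph with the fewest vertices
that is a minor of $H$. Let it arise from the vertex $w$ of the expansion
$K$, and let $p_1,p_2$ be the twins, with neighborhood $Q$. Either twin
can play the role of $w$, and the other can then be contracted to restore
the deleted edge, if there is one. By Section~\ref{defects}, no defect
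with fewer vertices than $M$ is a minor of $H$. By (C3) some vertex of $Q$
has no neighbor in $Q$. It has two neighbors outside $Q\cup\{w\}$, so
$|V(M)|\ge7$ and Lemma~\ref{twinlemma} applies.

\textbf{Case 1:} outcome (a) holds, say with the edge $p_1r$. Let $p_1$
play the role of $w$. Then $K+wr$ is a minor of $H$, and by minimality it
is not a jump. So $r$ lies on a disk through $w$. Let $a,b$ be the
neighbors of $w$ on that disk. The deleted edge, if there is one, is
incident with $a$ or $b$. Contracting $p_2$ into that vertex shows that
$K+wr+ab$ is a minor of $H$. Since disks are induced, this is a cross, and
it has fewer vertices than $M$, a contradiction.

\textbf{Case 2:} outcome (b) holds, with $Q=\{q,a,b\}$. Let $C_a$ and
$C_b$ be the disks of $K$ that contain the paths $qwa$ and $qwb$. Let
$n_a$ and $n_b$ be the neighbors of $q$ other than $w$ on these disks, so
that $qn_a$, $qw$, $qn_b$ are consecutive at $q$.

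For $i=1,2$ let $S_i$ be the frame obtained from $K$ by replacing $q$ by
an edge $q_1q_2$, joining $q_i$ to $N_i\cup\{w\}$, and joining $q_{3-i}$
to the remaining neighbors of $q$. Letting $p_i$ play the role of $w$
shows that $S_i$ is a minor of $H$. By Lemma~\ref{conform} the edges from
$q$ to $N_i\cup\{w\}$ form an interval, so $N_i$ contains $n_a$ or $n_b$.
We may therefore assume that $n_a\in N_1$ and $n_b\in N_2$. As $Q$ is
independent in $M$, it follows that $n_a,n_b\notin Q$. Since disks are
induced, $q$ is adjacent to neither $a$ nor $b$ in $K$.

Thus $C_a$ is the only disk of $K$ that contains $q$ and $a$, and in $S_1$
it misses $q_2$. So $S_1+q_2a$ is a jump, and contracting $p_2$ into $a$
shows that it is a minor of $H$. It has as many vertices as $M$, so no
edge is contracted when Lemma~\ref{jump} is applied to it. Hence $q_2$ or
$a$ has a twin in this jump. The degree of $a$ there is at least four, so
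$N_2=\{n_b\}$, and some vertex $t\ne q_2$ has neighborhood
$\{q_1,n_b,a\}$. By symmetry $N_1=\{n_a\}$. Since $t$ is adjacent to $q_1$
and $n_b$, it is $n_a$.

We have shown that in $K$ the neighbors of $q$ are $w,n_a,n_b$ and those
of $n_a$ are $q,n_b,a$. By symmetry those of $n_b$ are $q,n_a,b$. As $K$
is $3$-connected, it has no further vertices and $ab$ is an edge. So $K$
is the prism with triangles $wab$ and $qn_an_b$. Contracting an edge of
the prism that lies in no triangle gives a graph violating (C3), and so
$K=G$. But the graph in outcome (b) arises from $K$ by subdividing $ab$
and $qn_b$ with $p_2$ and $q_2$, and joining these two vertices. It is a
$10$-enlargement, a contradiction.
\end{pf}

We need one more excluded configuration, to deal with crossing paths one
of which has both ends on a segment.

\begin{lemma}\label{double}
Let $K$ be an expansion of $G$, let $ab$ be an edge of a disk $C$ of $K$,
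and let $r_1,r_2\in V(C)-\{a,b\}$, possibly equal. Let $M$ be obtained
from $K-ab$ by adding vertices $p_1,p_2$, where $p_i$ is adjacent to
$a,b,r_i$. Then $M$ is not a minor of $H$.
\end{lemma}

\begin{pf}
Suppose that it is. We will contradict Lemma~\ref{notwin} by finding a
defect. If $r_1\ne r_2$, we may assume that $a,b,r_1,r_2$ lie on $C$ in
this order. Contracting $p_1$ into $a$ and $p_2$ into $b$ then gives the
cross $K+ar_1+br_2$. So $r_1=r_2=r$, say. Let $S_i\subseteq M$ be the
frame obtained from $K$ by subdividing $ab$ with $p_i$.

By (F1), $C$ is the only disk of $S_1$ containing $a,b,r$. If $r$ is
adjacent to $a$, slide $ar$ to $p_1r$ in $S_1$. The resulting frame is a
subgraph of $M$, and with $p_2$ it forms a triad. So $r$ is not adjacent
to $a$, nor by symmetry to $b$. Hence $C$ is the only disk containing $r$
and one of $a,b$. Now apply Lemma~\ref{twinlemma} to $M$.

Suppose that (a) holds, say with the edge $p_1r'$. The frame $S_2$ and the
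edges from $p_1$ to $a,r,r'$ do not form a triad, so $r'$ lies on $C$.
Deleting $p_1r$ returns us to the case $r_1\ne r_2$.

Suppose that (b) holds with $q\in\{a,b\}$, say $q=a$. We may assume that
the neighbor of $a$ on $C$ other than $b$ belongs to $N_1$. Deleting $p_2$
and the edge $p_1r$ leaves a frame in which $C$ misses $q_2$. The path
$q_2p_2r$ then gives a jump.

Finally, suppose that (b) holds with $q=r$. Let $S$ be the frame obtained
from $K$ by replacing $r$ by the edge $q_1q_2$, with $q_i$ joined to
$N_i$. Contracting one of $p_1,p_2$ into $a$ and the other into $b$ shows
that both $S+aq_1+bq_2$ and $S+aq_2+bq_1$ are minors of $H$. Neither
contains a jump, so $q_1$ and $q_2$ lie on $C$. By (F1) no segment
contains one of $q_1,q_2$ and one of $a,b$. Thus one of the two graphs is
a cross.
\end{pf}

\section{Proof of the Main Theorem}\label{final}

We must show that $\D$ has a locally planar extension into $H$. Take
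disjoint connected sets in $H$ that witness the minor $G$, one edge of $H$
for each edge of $G$, and in each set a minimal tree containing the ends
of these edges that lie in the set. Their union is a frame. By
Lemma~\ref{conform} it is a subdivision of a conforming expansion $K$ of
$G$. Let $S\subseteq H$ be a subdivision of $K$ as in Theorem~\ref{tutte}.

\smallskip\noindent
(1) \emph{The attachments of each $S$-bridge lie on a disk.}

\smallskip
No jump or triad is a minor of $H$, so any two or three attachments lie on
a disk. If some two of them lie on no common segment, then by (F1) only
one disk contains both, and this disk contains all the others. So assume
that every two lie on a common segment. None of them is an internal vertex
of a segment, for that segment would contain them all. Thus they are
pairwise adjacent vertices of $K$. If there were four of them, the
triangles they span would be disks, since disks are induced. Each of the
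four would then have degree three by (F2), contrary to (C3). So there are
at most three, and (1) follows.

Assign each bridge to a disk as in (1). Fix a disk $C$, and let $J$ be the
union of $C$ and the bridges assigned to it. We may assume that $J$ has no
planar drawing with $C$ bounding a face, for if every disk has such a
drawing we are done. A subset of $V(J)-V(C)$ is disjoint from $S$ and has
the same neighbors in $J$ as in $H$. So by (C2) and Theorem~\ref{twopaths}
there are vertices $a,b,c,d$, in this order on $C$, and disjoint paths $P$
from $a$ to $c$ and $P'$ from $b$ to $d$, each contained in a bridge
assigned to $C$ and meeting $S$ only in its ends.

No cross is a minor of $H$. So we may assume that a segment $L\subseteq C$
contains $a$ and $c$, and that $b$ lies between them on $L$. The bridge
containing $P$ has an attachment outside $L$. Hence $P$ has internal
vertices, and

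\smallskip\noindent
(2) \emph{there is a path from an internal vertex of $P$ to $C-V(L)$ with
no internal vertex in $S$.}

\smallskip
We may assume that $d$ is not on $L$. Indeed, if it is, then $P$ and $P'$
play symmetric roles. The path in (2) has a final subpath that meets
$P\cup P'$ only in its first vertex, and by symmetry we may assume that
this vertex is on $P'$. Follow $P'$ from its end between $a$ and $c$ to
that vertex, continue along the subpath, and use the result in place
of~$P'$.

By (2) there is a minimal path $R$ from an internal vertex of $P$ to a
vertex $r$ of $P'\cup(C-V(L))$ such that $R-r$ is disjoint from $S$. Note
that $r$ is not on $L$. Put $r'=r$ if $r$ is on $P'$, and $r'=d$
otherwise. Now make the following contractions.
\begin{itemize}
\item Contract $R-r$ and the interior of $P$ to a vertex $p_1$.
\item Contract the vertices of $L$ strictly between $a$ and $c$, together
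with the vertices of $P'$ that precede $r'$, to a vertex $p_2$. Contract
the rest of $P'$ into $d$.
\item Contract each of the two remaining subpaths of $L$ into the end of
$L$ that it contains.
\item Contract the internal vertices of every other segment into an end of
that segment that is not on $L$. Such an end exists because $K$ is simple.
\end{itemize}
Each of $p_1,p_2$ is now adjacent to both ends of $L$ and to a third
vertex of the disk $C$ of $K$, and all edges of $K$ other than the one
corresponding to $L$ are present. This contradicts Lemma~\ref{double}, and
completes the proof of Theorem~\ref{main}.\qed

\medskip
The only connectivity properties of $H$ that we used are $3$-connectivity
and (C2). So the theorem remains true when $H$ is merely almost
$4$-connected in the sense of~\cite{NT}.

\end{document}
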